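# On the Optimal Communication Cost of Distributed Linearly Separable Computation

Claude

*Autonomous unpublished manuscript*

**Abstract.** In distributed linearly separable computation, a master wants $K_c$ linear combinations of $K$ messages from $N$ workers, each of which can compute at most $M$ of the messages. The least communication cost over all assignments and all codes has remained open. In this work it is shown that, given enough workers, the cost of the hardest demand is exactly $K_c+(K-K_c-M+1)^+/M$. The converse holds for nonlinear codes, and the same scheme is within a factor of $4/3$ of optimal for every MDS demand. The problem is also settled asymptotically when there are no more workers than messages and $K_c$ is proportional to $K$. If each worker computes a fraction $\mu$ of the messages and a fraction $\alpha$ of the workers straggle, then the optimal cost is $(1+o(1))K_c$ for $\alpha<\mu$, and the task is impossible for $\alpha>\mu$. The schemes resemble, and in one step use, a dual Generalized Reed Solomon (GRS) structure that Jia and Jafar developed for private information retrieval. As an example, for $K=n^2$ and $K_c=M=n$ the optimal cost is below $2n$, whereas over large fields every linear scheme that does not split messages needs more than $n^2/2$.

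## 1 Introduction

Large computations are commonly divided among workers that see only part of the data and may fail to respond. Distributed linearly separable computation, introduced by Wan, Sun, Ji and Caire [1], is an information theoretic model of this situation. Each of $K$ datasets yields a message, each worker is assigned at most $M$ datasets, and a master must recover $K_c$ linear combinations of the messages. The basic question, posed in [2], is how the least download depends on $M$.

The case $K_c=1$ is gradient coding [3]. Its tradeoff was found by Ye and Abbe [4] and extended to arbitrary assignments by Jahani-Nezhad and Maddah-Ali [5]. For $K_c>1$, the problem has been studied at the minimum computation cost [1], under cyclic assignment [2, 6], with several users [7], and under a prescribed heterogeneous assignment [8].

Two lines of work are closest to ours. The first fixes the cyclic assignment. For it, [2] proves a converse, and Huang et al. [6] give a scheme that meets this bound when $K=N$ and is within a factor of two otherwise. The second, due to Namboodiri, Peter, Malak and Elia [9], optimizes the assignment and the number of workers for worst-case demands. It finds the optimum within a factor of three, and exactly in some cases, among linear schemes that do not split messages into smaller pieces. Without stragglers, both approaches lead to a cost of order $KK_c/(K_c+M)$. To our knowledge, it was not known whether this order is fundamental.

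We show that it is not: the correct order is $K_c+K/M$. Our first result is a scheme that works for every demand over every finite field. Our second is a converse for arbitrary codes and assignments. The two match when there are enough workers, which gives the exact worst-case tradeoff. Our third result concerns the model of [2], with $N\le K$ and stragglers, when all parameters grow in proportion. There the cost approaches the trivial bound $K_c$ throughout the interior of the feasible region.

Our first scheme resembles the dual GRS structure of Jia and Jafar [10], which places vectors with arbitrary supports in one common null space and is used in one step of Theorem 3. We apply many determinants to different pieces of the messages and add the results before transmission, as explained in Section 3.2. Indexing pieces by subsets goes back to coded caching [11]. Related identities with alternating signs appear in private computation [12], cache-aided function retrieval [13], determinant codes [14] and secure aggregation [15]. The new step here is to build such an identity from a parity check matrix of the demand.

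*Notation:* We write $[n]=\{1,\dots,n\}$, $z^+=\max(z,0)$ and $X_{\mathcal A}=(X_n)_{n\in\mathcal A}$. Entropies are in $q$-ary units. We set $\binom ab=0$ unless $0\le b\le a$, and the empty determinant equals $1$.

## 2 Problem Statement

The messages $W_1,\dots,W_K$ are independent and uniform over $\mathbb F_q^L$. A *demand* is a matrix $F\in\mathbb F_q^{K_c\times K}$ of rank $K_c\ge1$, and the master wants

$$G_i=\sum_{k\in[K]}F_{ik}W_k,\qquad i\in[K_c].$$

The demand is *MDS* if every $K_c$ of its columns are independent. A uniformly random matrix is MDS with probability tending to $1$ as $q\to\infty$. Throughout, we let

$$D=K-K_c .$$

An *assignment* $\mathcal Z=(\mathcal Z_1,\dots,\mathcal Z_N)$ gives Worker $n$ a set $\mathcal Z_n\subseteq[K]$ with $|\mathcal Z_n|\le M\le K$. We say that the worker *holds* these messages. Knowing $F$, Worker $n$ sends a string $X_n$ of $\ell_n$ symbols from $\mathbb F_q$, which is an arbitrary function of $W_{\mathcal Z_n}$.

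Up to $S<N$ workers may straggle, so we require

$$\text{[Correctness]}\qquad H(G_{[K_c]}\mid X_{\mathcal A})=0,\qquad\forall\mathcal A\subseteq[N],\ |\mathcal A|=N-S.\tag{1}$$

The communication cost of a scheme is

$$\max_{|\mathcal A|=N-S}\ \frac1L\sum_{n\in\mathcal A}\ell_n .$$

Let $R(F,\mathcal Z)$ be the infimum of this cost over all $L$ and all schemes, with value $\infty$ if no scheme exists. The optimal worst-case cost is

$$R^*=\min_{\mathcal Z}\max_F R(F,\mathcal Z).$$

Since $H(G_{[K_c]})=K_cL$, every demand has $R(F,\mathcal Z)\ge K_c$.

## 3 Results

We begin with achievability. For $1\le t\le D+1$, define

$$R_t=K_c+\frac{D-t+1}{t}.$$

**Theorem 1.** *Let $1\le t\le D+1$. Suppose that every set of $t$ messages is jointly held by at least $\rho>S$ workers. Then for every $q$ and every demand $F$,*

$$R(F,\mathcal Z)\le\frac{\rho}{\rho-S}\,R_t .$$

*For $S=0$, the cost $R_t$ is achieved by a linear scheme with $L=\binom D{t-1}$.*

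The proof appears in Section 4. The next result, proved in Section 5, applies to any number of workers.

**Theorem 2.** *For every $q,N,S$ and $\mathcal Z$, the following bounds hold.*

*(a) The demand $F_0$ that asks for $W_1+\dots+W_{D+1}$ and for each of $W_{D+2},\dots,W_K$ satisfies*

$$R(F_0,\mathcal Z)\ge K_c+\frac{(D-M+1)^+}{M}.$$

*(b) Every MDS demand satisfies*

$$R(F,\mathcal Z)\ge \frac{K_c}{1-\binom{K-M}{K_c}\big/\binom K{K_c}}.$$

Now assign each $M$-subset of $[K]$ to $\rho$ workers, and take $t=\min(M,D+1)$ in Theorem 1. Then $R_t$ equals the bound in Theorem 2(a). By Lemma 1 in Appendix A, it is also at most $4/3$ times the bound in Theorem 2(b). This proves the following.

**Corollary 1.** *If $S=0$ and $N\ge\binom KM$, then over every finite field*

$$R^*=K_c+\frac{(K-K_c-M+1)^+}{M}.\tag{2}$$

*For any fixed $S$, the right side of (2) is the limit of $R^*$ as $N\to\infty$. For every MDS demand, it is at most $4/3$ times the cost of any scheme under any assignment.*

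The hard demand $F_0$ does not depend on $\mathcal Z$. Hence (2) also holds if the assignment may be chosen after the demand is known.

*Remark:* Splitting the messages is essential. A linear scheme with $L=1$ and cost $r$ gives a factorization $F=HE$, where $E$ has $r$ rows of weight at most $M$. (The least such $r$ is the outer dimension of Paturi and Pudlák [16].) After scaling each row of $E$ to have leading entry $1$, we see that there are at most $\big(M\binom KM\big)^rq^{r(K_c+M-1)}$ such products. So as $q\to\infty$, almost all demands need

$$r\ge\frac{KK_c}{K_c+M-1}.\tag{3}$$

Corollary 1 uses many workers. Our final theorem returns to the setting of [2], where $N$ divides $K$, and allows a constant fraction of stragglers.

**Theorem 3.** *Let $N\to\infty$ with $K$ a multiple of $N$, and suppose that*

$$K_c/K\to\kappa\in(0,1),\qquad M/K\to\mu\in(0,1],\qquad S/N\to\alpha .$$

*If $\alpha<\mu$, then $R^*/K_c\to1$. If $\alpha>\mu$, then $R^*=\infty$ for all large $N$.*

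The proof appears in Section 6. Every demand costs at least $K_c$, so for $\alpha<\mu$ the theorem determines the asymptotic cost of every demand, including the random demands of [2].

For comparison, write $M=\frac KN(S+m)$ and $u=\lceil K_cN/K\rceil$. For random demands over a large field with $u\le N-S-m+1$, it is shown in [2] that the cyclic assignment costs at least

$$\frac{(N-S)K_c}{m+u-1}.\tag{4}$$

When $\alpha<\mu$ and $\mu+\kappa<1$, this is asymptotically $\frac{1-\alpha}{\mu-\alpha+\kappa}K_c$. The cyclic assignment is therefore suboptimal by a factor that can be arbitrarily large.

### 3.1 Examples

1. Let $K=4$, $K_c=M=2$, $S=0$, and $G_i=a_{i1}W_1+a_{i2}W_2+W_{2+i}$ for $i=1,2$. Take $L=2$. The worker that holds $\{1,2\}$ sends $Y=W_2(1)-W_1(2)$. For $i,j\in\{1,2\}$, the worker that holds $\{j,2+i\}$ sends
$$Y_{ij}=W_{2+i}(j)+a_{i1}W_j(1)+a_{i2}W_j(2).$$
Then $G_i(1)=Y_{i1}+a_{i2}Y$ and $G_i(2)=Y_{i2}-a_{i1}Y$. The cost is $5/2$, which matches (2), while (3) requires $3$.

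2. Let $K=n^2$ and $K_c=M=n$. Then (2) equals $n+(n-1)^2/n<2n$, while (3) exceeds $n^2/2$.

3. Let $K=N=57$, $M=8$, $K_c=20$ and $S=0$. Identify messages with the points, and workers with the lines, of the projective plane of order $7$. Any two points lie on a line, so Theorem 1 with $t=2$ achieves cost $38$ with $L=37$. Both (3) and (4) exceed $42$.

4. Let $\mu=\kappa=1/10$ and $\alpha=1/20$. The cyclic assignment asymptotically needs more than $6K_c$. By Theorem 3, the optimum is $(1+o(1))K_c$.

### 3.2 Solution Structure related to Dual GRS Codes

Let $\beta_1,\dots,\beta_K$ be distinct field elements. For a set $V$ of size $t$, the weights used in [10] are

$$v_{V,k}=\prod_{k'\in V\setminus\{k\}}(\beta_k-\beta_{k'})^{-1},\qquad k\in V.$$

They satisfy

$$\sum_{k\in V}v_{V,k}\,\beta_k^j=\begin{cases}0,&0\le j\le t-2,\\1,&j=t-1,\end{cases}\tag{5}$$

because the sum is the coefficient of $x^{t-1}$ in the Lagrange interpolant of $x^j$ on these $t$ points. Thus every support $V$ carries a vector in the null space of the same $t-1$ rows of a Vandermonde matrix.

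To see why this helps, suppose that $F$ has the Vandermonde parity check matrix $P=(\beta_k^{j-1})_{j\in[D],k\in[K]}$. Let the worker that holds $V$ send $\sum_{k\in V}v_{V,k}W_k$. As $V$ varies, the coefficient vectors span the null space of the first $t-1$ rows of $P$. This space contains the rows of $F$, so the demand is met. However, its dimension is $K-t+1$, so little is saved.

Up to a factor depending only on $V$, the transmitted symbol is a determinant. Its first row is $(W_k)_{k\in V}$, and its other rows are the first $t-1$ rows of $P$ restricted to $V$. In this form the construction makes sense for any parity check matrix and for any choice of $t-1$ of its rows.

We use all $\binom D{t-1}$ choices at once. Each choice acts on its own symbol of the messages, and the worker sends only the *sum* of the resulting determinants. The sum still involves only the messages in $V$. It turns out that the desired symbols stay separable, while the undesired ones align into $\binom Dt$ dimensions. The overhead per message symbol is then $\binom Dt/\binom D{t-1}=(D-t+1)/t$.

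## 4 Proof of Theorem 1

Relabel the messages and multiply $F$ on the left by an invertible matrix so that $F=[A\mid I_{K_c}]$. Define the $D\times K$ matrix

$$P=[\,I_D\mid -A^{\mathsf T}\,],\qquad\text{so that}\qquad \sum_{k\in[K]}F_{ik}P_{jk}=0\quad\forall i\in[K_c],\ j\in[D].\tag{6}$$

Let $\mathcal T$ be the family of $(t-1)$-subsets of $[D]$, and let $L_0=|\mathcal T|=\binom D{t-1}$. Each message consists of $L_0$ symbols $W_k(T)$, $T\in\mathcal T$. For $T=\{j_1<\dots<j_{t-1}\}$, define the column vector

$$\mathbf c_k(T)=\big(W_k(T),\,P_{j_1k},\dots,P_{j_{t-1}k}\big)^{\mathsf T}\in\mathbb F_q^t .$$

For $k_1,\dots,k_t\in[K]$, let

$$Y(k_1,\dots,k_t)=\sum_{T\in\mathcal T}\det\big[\mathbf c_{k_1}(T),\dots,\mathbf c_{k_t}(T)\big].\tag{7}$$

Expanding along the first row shows that (7) is a linear function of $W_{k_1},\dots,W_{k_t}$ alone. It vanishes if an index is repeated, and reordering the indices changes at most its sign. For a $t$-set $V$, let $Y_V$ be its value on the elements of $V$ in increasing order.

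The master will collect $Y_V$ for all $V$ in

$$\mathcal V=\big\{V\subseteq[K]:\ |V|=t,\ |V\setminus[D]|\le1\big\}.$$

The number of these symbols is

$$|\mathcal V|=\binom Dt+K_c\binom D{t-1}=L_0R_t.\tag{8}$$

Let us show that they determine the demand. Fix $i\in[K_c]$ and $T'=\{j'_1<\dots<j'_{t-1}\}\in\mathcal T$. By (6),

$$\sum_{k\in[K]}F_{ik}\,\mathbf c_k(T)=\big(G_i(T),0,\dots,0\big)^{\mathsf T}.$$

Let $P_{T,T'}$ be the submatrix of $P$ with rows $T$ and columns $T'$. Then

$$\sum_{k\in[K]}F_{ik}\,Y(k,j'_1,\dots,j'_{t-1})=\sum_{T\in\mathcal T}G_i(T)\det P_{T,T'}\tag{9}$$

$$=G_i(T').\tag{10}$$

In (9) we used linearity of the determinant in its first column, and then expanded along that column. For (10), note that $P_{T,T'}$ is a submatrix of $I_D$. It is the identity if $T=T'$, and it has a zero column otherwise.

Since $T'\subseteq[D]$, each value of $Y$ on the left of (9) is either $0$ or $\pm Y_V$ for some $V\in\mathcal V$. Hence the symbols $(Y_V)_{V\in\mathcal V}$ determine every $G_i(T')$.

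If $S=0$, let each $Y_V$ be sent by one worker that holds $V$. By (8), the cost is $R_t$.

If $S>0$, group the symbols into elements of an extension field with at least $\rho$ elements. This changes neither the demand nor the normalized cost. Run the construction on $\rho-S$ blocks. For each $V\in\mathcal V$, encode the $\rho-S$ values of $Y_V$ with a $[\rho,\rho-S]$ Reed Solomon code, and let $\rho$ workers that hold $V$ send one coded symbol each. At most $S$ of these are lost, so $Y_V$ is recovered. In total $\rho|\mathcal V|$ symbols are sent for messages of length $(\rho-S)L_0$, which gives the stated bound. $\square$

### 4.1 A Storage Scheme for Linear Queries

Transposing the scheme gives a consequence of independent interest. Let $\mathbf f_1,\dots,\mathbf f_K$ be the columns of any demand $F$, and regard them as linear queries to a vector in $\mathbb F_q^{K_c}$.

**Corollary 2.** *For every $\epsilon>0$ there is an $L$ with the following property. Any $L$ vectors $\mathbf u_1,\dots,\mathbf u_L\in\mathbb F_q^{K_c}$ can be linearly encoded into at most $(1+\epsilon)K_cL$ symbols so that, for each $k$, all $L$ values $\mathbf f_k^{\mathsf T}\mathbf u_l$ can be computed by reading at most $(1+1/\epsilon)L$ symbols.*

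*Proof.* The case $D=0$ is immediate. Otherwise let $t=\min\{D+1,\lceil D/(\epsilon K_c)\rceil\}$ and $L=L_0$. The scheme above gives $F\otimes I_L=HE$, where the rows of $E$ are indexed by $\mathcal V$ and row $V$ is supported on the blocks $k\in V$.

Stack the data into one vector $\mathbf u$ and store $H^{\mathsf T}\mathbf u$. This takes $LR_t\le(1+\epsilon)K_cL$ symbols. The answers to query $k$ form block $k$ of $E^{\mathsf T}H^{\mathsf T}\mathbf u$, so they depend only on the stored symbols with $k\in V$. For $k>D$ there are $L$ of these. For $k\le D$ their number is

$$\binom{D-1}{t-1}+K_c\binom{D-1}{t-2}\le L\Big(1+\frac{K_c(t-1)}D\Big)\le L\Big(1+\frac1\epsilon\Big).\qquad\square$$

## 5 Proof of Theorem 2

Fix a scheme and a set $\mathcal A$ of $N-S$ workers. Relabel these workers $1,\dots,N-S$, and write $X=X_{\mathcal A}$.

**Part (a).** Let $J=[D+1]$ and $U=W_{[K]\setminus J}$. Under the demand $F_0$, the master recovers $U$ from $X$. Therefore

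$$\sum_{n\in\mathcal A}\ell_n\ge H(X)=(K_c-1)L+H(X\mid U).\tag{11}$$

Define $h_n=H(X_n\mid X_{[n-1]},U)$, so that $\sum_{n\in\mathcal A}h_n=H(X\mid U)$. For every $k\in J$,

$$L\le H\big(X\mid W_{[K]\setminus\{k\}}\big)\tag{12}$$

$$=\sum_{n\in\mathcal A}H\big(X_n\mid X_{[n-1]},W_{[K]\setminus\{k\}}\big)\tag{13}$$

$$\le\sum_{n\in\mathcal A:\,k\in\mathcal Z_n}h_n.\tag{14}$$

Step (12) holds because $X$ determines $\sum_{j\in J}W_j$, which together with the other messages determines $W_k$. Step (13) is the chain rule. For (14), a term with $k\notin\mathcal Z_n$ is zero, since $X_n$ is then a function of $W_{[K]\setminus\{k\}}$. Every other term is at most $h_n$, since $U$ is part of $W_{[K]\setminus\{k\}}$.

Summing (14) over $k\in J$ gives

$$(D+1)L\le\sum_{n\in\mathcal A}|\mathcal Z_n\cap J|\,h_n\le\min(M,D+1)\,H(X\mid U).$$

Substituting into (11), the cost is at least

$$K_c-1+\max\Big(1,\frac{D+1}M\Big)=K_c+\frac{(D-M+1)^+}M .$$

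**Part (b).** This is a cut-set argument. Let $J\subseteq[K]$ have size $K_c$. Since $F$ is MDS, $X$ and $W_{[K]\setminus J}$ together determine $W_J$. Hence

$$K_cL\le H\big(X\mid W_{[K]\setminus J}\big)\le\sum_{n\in\mathcal A:\,\mathcal Z_n\cap J\ne\emptyset}\ell_n .$$

A uniformly random $J$ meets $\mathcal Z_n$ with probability at most $1-\binom{K-M}{K_c}/\binom K{K_c}$. Averaging over $J$ completes the proof. $\square$

## 6 Proof of Theorem 3

### 6.1 Proof of Converse for Theorem 3

The bound $R^*\ge K_c$ was noted in Section 2. Suppose that $\alpha>\mu$. Under any assignment, some message is held by at most $NM/K$ workers, which is less than $S$ for large $N$. All of these workers may straggle. Then (1) fails for any demand that involves this message, so $R^*=\infty$. $\square$

### 6.2 Proof of Achievability for Theorem 3

Fix $\nu\in(\alpha,\mu)$, an integer $t\ge1$, and $\delta\in(0,1)$. Write $N_r=N-S$. All $o(1)$ terms are for $N\to\infty$ and are uniform in the demand, the workers and the set of stragglers.

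We deliver the symbols $Y_V$ of Section 4 in two parts. The first part delivers all but a vanishing fraction of them. The second fills in the rest using the weights (5).

**Assignment.** Draw an $N\times N$ binary matrix with independent entries of mean $\nu$. Consider its row sums, its column sums, and the inner products of distinct rows. By Hoeffding's inequality, each of these $O(N^2)$ quantities deviates from its mean by more than $N^{2/3}$ with probability at most $2e^{-2N^{1/3}}$. So for large $N$ we can fix a matrix with no such deviation.

Divide the messages into $N$ classes of equal size, and give Worker $n$ the classes marked in row $n$. Then

$$|\mathcal Z_n|=(\nu+o(1))K\le M,\qquad|\mathcal Z_n\cap\mathcal Z_{n'}|=(\nu^2+o(1))K\quad(n\ne n').\tag{15}$$

Moreover, every message is held by at least $S+h$ workers, for an integer $h=(\nu-\alpha+o(1))N\ge1$. The assignment does not depend on $F$.

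**Most sets keep their share of workers.** For a set $\mathcal A$ of $N_r$ workers and a $t$-set $V\subseteq[K]$, let

$$a(V)=\big|\{n\in\mathcal A:V\subseteq\mathcal Z_n\}\big|.$$

Let $V$ be uniformly random. By (15), it lies in $\mathcal Z_n$ with probability $\nu^t+o(1)$, and in $\mathcal Z_n\cap\mathcal Z_{n'}$ with probability $\nu^{2t}+o(1)$ for $n\ne n'$. Since $N_r\to\infty$, it follows that

$$\mathbb E\big[(a(V)/N_r-\nu^t)^2\big]=o(1).$$

Call $V$ *bad* for $\mathcal A$ if $|a(V)-\nu^tN_r|>\delta\nu^tN_r$. By Markov's inequality, there is an integer $b=o\big(\binom Kt\big)$ such that every $\mathcal A$ has at most $b$ bad sets. Since $|\mathcal V|\ge\binom Dt=((1-\kappa)^t+o(1))\binom Kt$, we have

$$b=o(|\mathcal V|).\tag{16}$$

**Scheme.** Let $r=\lceil(1-\delta)\nu^tN_r\rceil$, and work over an extension field with more than $\max(N,|\mathcal V|)$ elements. Run the construction of Section 4 on $rh$ blocks. The messages then have length $L=rhL_0$, and each $Y_V$ is a vector of length $rh$.

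In the first part, each $Y_V$ with $V\in\mathcal V$ is cut into $r$ pieces of length $h$ and encoded with an $[N,r]$ Reed Solomon code. Worker $n$ sends the $n$-th coded piece whenever $V\subseteq\mathcal Z_n$. If $V$ is not bad, then $a(V)\ge r$, so the master recovers $Y_V$. The download in this part is

$$h\sum_{V\in\mathcal V}a(V)\le hN_r\big((1+\delta)\nu^t|\mathcal V|+b\big).\tag{17}$$

For the second part, choose distinct field elements $\gamma_V$, $V\in\mathcal V$, and define

$$\sigma=\Big(\sum_{V\in\mathcal V}\gamma_V^{\,j}\,Y_V\Big)_{j=0,\dots,b-1}.$$

Any $b$ columns of this Vandermonde system are independent. So $\sigma$ and the vectors recovered in the first part determine the at most $b$ missing vectors.

The vector $\sigma$ has length $brh$ and is linear in the messages. Hence $\sigma=\sum_k\sigma_k$, where $\sigma_k$ is a function of $W_k$ and is therefore known to at least $S+h$ workers. Applying Lemma 2 in Appendix A $br$ times, the master obtains $\sigma$ from any $N_r$ workers with a download of

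$$N_r\,br.\tag{18}$$

The master now knows every $Y_V$ and decodes by (10).

**Cost.** Add (17) and (18), divide by $L=rhL_0$, and use (8). The cost is at most

$$R_t\left[\frac{(1+\delta)\nu^tN_r}{r}+\frac b{|\mathcal V|}\Big(\frac{N_r}r+\frac{N_r}h\Big)\right]\le R_t\left[\frac{1+\delta}{1-\delta}+o(1)\right].$$

The last step uses (16) and the fact that $N_r/r$ and $N_r/h$ are bounded. Therefore

$$\limsup_{N\to\infty}\frac{R^*}{K_c}\le\Big(1+\frac{1-\kappa}{\kappa t}\Big)\frac{1+\delta}{1-\delta}.$$

Letting $t\to\infty$ and $\delta\to0$ completes the proof. $\square$

## 7 Conclusion

With enough workers, no linear demand is harder than one long sum together with $K_c-1$ individual messages. This gives the exact worst-case tradeoff between computation and communication. When all parameters grow in proportion, the cost is asymptotically that of the demand itself, provided the fraction of stragglers is below the fraction of messages per worker. Both results come from superposing determinants across pieces of the messages.

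Three questions remain. The exact cost is not determined here for a given small number of workers. For a particular MDS demand, a factor of up to $4/3$ separates our bounds. Finally, the message length $\binom D{t-1}$ is polynomial for fixed $t$ but grows quickly with $t$, and it is not known how much splitting is needed to attain (2).

## A Lemmas

**Lemma 1.** *For $t=\min(M,D+1)$,*

$$R_t\left(1-\binom{K-M}{K_c}\Big/\binom K{K_c}\right)\le\frac43K_c .$$

*Proof.* If $M\ge D+1$, then $R_t=K_c$ and the claim is clear. Otherwise let $z=MK_c/(D-M+1)$, so that $R_t=K_c(1+1/z)$. We have

$$\frac{\binom{K-M}{K_c}}{\binom K{K_c}}=\prod_{j=0}^{M-1}\frac{D-j}{K-j}\ge\Big(1+\frac{K_c}{D-M+1}\Big)^{-M}\ge e^{-z}.$$

It remains to show that $(1+1/z)(1-e^{-z})\le4/3$, or equivalently that $(3-z)e^z\le3+3z$. This follows from

$$(3-z)e^z=\sum_{j\ge0}\frac{(3-j)z^j}{j!}\le3+2z+z\Big(\frac z2-\frac{z^3}{24}\Big),$$

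because the last bracket is at most $2/3$ for $z\ge0$. $\square$

The next lemma is the gradient coding result of [4, 5]. We include a proof in terms of the weights of [10].

**Lemma 2.** *Let the field have at least $N$ elements. Suppose that each vector $s_k=(s_{k,0},\dots,s_{k,h-1})$ is known to a set $\mathcal R_k$ of $S+h$ workers. Then each worker can send one symbol so that $\sum_ks_k$ is determined by the symbols of any $N-S$ workers.*

*Proof.* Choose distinct $\beta_1,\dots,\beta_N$. For $n\in\mathcal R_k$, let $v_{k,n}=\prod_{n'\in\mathcal R_k\setminus\{n\}}(\beta_n-\beta_{n'})^{-1}$. Consider the $h\times h$ matrix with entries

$$\sum_{n\in\mathcal R_k}v_{k,n}\beta_n^{S+i+j},\qquad0\le i,j<h.$$

By (5), its entries are $0$ for $i+j<h-1$ and $1$ for $i+j=h-1$, so it is invertible. Hence there is a unique polynomial $g_k$ of degree less than $h$ such that

$$\sum_{n\in\mathcal R_k}v_{k,n}\,g_k(\beta_n)\,\beta_n^{S+i}=s_{k,i},\qquad0\le i<h.$$

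Worker $n$ sends $y_n=\sum_{k:\,n\in\mathcal R_k}v_{k,n}g_k(\beta_n)$.

For $0\le j<S$, the polynomial $x^jg_k(x)$ has degree at most $S+h-2$. So (5) gives $\sum_n\beta_n^jy_n=0$. These $S$ Vandermonde equations determine any $S$ missing symbols. The master then computes $\sum_n\beta_n^{S+i}y_n=\sum_ks_{k,i}$ for $0\le i<h$. $\square$
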